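\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\ot}{\otimes}
\newcommand{\bR}{\mathbf R}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\ml}{\mathbf{ml}}
\newcommand{\cGR}{\mathcal{GR}}
\newcommand{\unit}[1]{M_{\langle 1\rangle}^{\oplus #1}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cl}{cl}

\title{On tensor rank, geometric rank and subrank}
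\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tensor rank, Geometric rank, Slice rank, Subrank, Secant varieties}

\begin{document}

\begin{abstract}
We show that a gap between geometric rank and subrank forces large tensor rank. A concise $m\times m\times m$ tensor of geometric rank $g$ and subrank $q$ has rank at least $\frac32(m+g)-8q$, and at least $2m+g-10q$ if it is $1_*$-generic. Both bounds are attained up to $O(\sqrt g)$. The first has a sharp analog for tensors of every order $d$. In particular, rank below $(d-\epsilon)g$ forces subrank proportional to $g$, and the constant $d$ is optimal.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The rank $\bR(T)$ of a tensor measures the cost of computing it. The subrank $\bQ(T)$ counts the independent scalar products that can be extracted from it. Kopparty, Moshkovitz and Zuiddam \cite{KMZ} introduced the geometric rank $GR(T)$ as an upper bound for $\bQ(T)$.

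Geng and Landsberg \cite{GL} sought geometric conditions that force large tensor rank, and found one in geometric rank. They proved that a concise tensor in $\BC^m\ot\BC^m\ot\BC^m$ with $GR(T)\le 3$ has rank at least $\frac32m-O(1)$, and at least $2m-3$ if it is $1_*$-generic and $m>4$. Their argument uses the classification of spaces of matrices of small rank. For further structure theory of tensors with degenerate geometric rank, see \cite{Geng,DPW}.

This paper treats all values of the geometric rank at once. One might expect the bounds to decay as $GR(T)$ grows, because the unit tensor has maximal geometric rank and minimal rank. We show that any such decay is accounted for by the subrank. Once $\bQ(T)$ is separated off, the geometric rank enters the lower bound with a {\it positive} coefficient, and we determine that coefficient.

The main results are:
\begin{itemize}
\item An inequality between the rank, multi-linear ranks, slice rank and subrank of any tensor, of any order, over any field (Theorem \ref{main}). For order three there is a second inequality, suited to $1_*$-generic tensors (Theorem \ref{onegen}).
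\item Optimality of both inequalities, up to the coefficient of the subrank (Theorem \ref{sharp}).
\item The subrank of a general point of a secant variety of a Segre variety, in a range that exhibits a threshold at rank $dn$ in $(\BC^n)^{\ot d}$ (Theorem \ref{secant}). This relies on determining, within a factor of four, the codimensions of the varieties of tensors of bounded geometric rank (Theorem \ref{codim}).
\end{itemize}

The lower bounds are linear in the dimensions. We do not obtain a new record for explicit tensors, for which see \cite{AFT,Lovitz}.

\section{Definitions and Notation}

Let $V_1,\dots,V_d$ be finite dimensional vector spaces over a field, where $d\ge3$, and let $T\in V_1\ot\cdots\ot V_d$. When $d=3$ we also call the factors $A,B,C$. A {\it restriction} of $T$ is its image under a tensor product of linear maps. Given subspaces $K_i\subset V_i$, the {\it reduction} of $T$ modulo the $K_i$ is its image in $\bigotimes_i V_i/K_i$. We write $\unit r=\sum_{\ell=1}^r e_\ell\ot\cdots\ot e_\ell$ for the unit tensor.

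\begin{definition}\
\begin{enumerate}
\item The {\it rank} $\bR(T)$ is the least number of rank one tensors whose sum is $T$.
\item The {\it subrank} $\bQ(T)$ is the largest $r$ for which $\unit r$ is a restriction of $T$.
\item The {\it multi-linear rank} $\ml_i(T)$ is the rank of the map $V_i^*\to\bigotimes_{j\ne i}V_j$. The tensor is {\it concise} if $\ml_i(T)=\dim V_i$ for all $i$.
\item The {\it slice rank} $SR(T)$ is the minimum of $\sum_i\dim K_i$ over subspaces $K_i\subset V_i$ modulo which $T$ reduces to zero.
\item The {\it geometric rank} $GR(T)$ is the codimension, over the algebraic closure, of
$$\{(\alpha_1,\dots,\alpha_{d-1})\in V_1^*\times\cdots\times V_{d-1}^*\mid T(\alpha_1,\dots,\alpha_{d-1},\cdot)=0\}.$$
\end{enumerate}
\end{definition}

We use the following facts from \cite{KMZ}. Geometric rank does not depend on which factor is left free, it is additive under direct sums, the condition $GR(T)\le s$ is Zariski closed, and
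\begin{equation}\label{chain}
\bQ(T)\le GR(T)\le SR(T)\le\min_i\ml_i(T).
\end{equation}
Let $\cGR_{s,m}\subset\BC^m\ot\BC^m\ot\BC^m$ be the affine variety of tensors of geometric rank at most $s$.

\begin{definition}
For $T\in A\ot B\ot C$, let $\rho_A(T)$ be the minimum of $\dim B'+\dim C'$ over subspaces with $T\in A\ot B'\ot C+A\ot B\ot C'$. This is the {\it non-commutative rank} of the space of matrices $T(A^*)$, see \cite{FR}.

If all three factors have dimension $m$, we say $T$ is {\it $1_A$-generic} when $T(A^*)$ contains an invertible matrix. In that case $\rho_A(T)=m$. We say $T$ is {\it $1_*$-generic} if it is $1_A$-generic after a permutation of the factors.
\end{definition}

\section{Statements of main results}

Set
$$c_d=1+\tfrac14\,d(d-1)(d-2)(d^2+1),$$
so that $c_3=16$.

\begin{theorem}\label{main}
Every tensor $T$ of order $d\ge 3$, over any field, satisfies
$$(d-1)\,\bR(T)\ \ge\ \sum_{i=1}^d\ml_i(T)+d(d-2)\,SR(T)-c_d\,\bQ(T).$$
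In particular, $\bR(T)\ge d\cdot SR(T)-\frac{c_d}{d-1}\bQ(T)$.
\end{theorem}

\begin{theorem}\label{onegen}
Every $T\in A\ot B\ot C$, over any field, satisfies
$$\bR(T)\ \ge\ \ml_A(T)+\rho_A(T)+SR(T)-10\,\bQ(T).$$
\end{theorem}

These are proved in \S\ref{mainpf} and \S\ref{onegenpf}. By \eqref{chain}, one may replace $SR$ by $GR$ in both.

\begin{corollary}\label{three}
Let $T\in\BC^m\ot\BC^m\ot\BC^m$. Then
\begin{align*}
\bR(T)&\ge 3\,GR(T)-8\,\bQ(T),\\
\bR(T)&\ge \tfrac32\big(m+GR(T)\big)-8\,\bQ(T)&&\text{if $T$ is concise},\\
\bR(T)&\ge 2m+GR(T)-10\,\bQ(T)&&\text{if $T$ is concise and $1_*$-generic}.
\end{align*}
\end{corollary}

When $GR(T)\le3$, this recovers the bounds of \cite{GL} in cubical format, up to an additive constant. At the other end of the range, every tensor with $GR(T)=m-o(m)$ and $\bQ(T)=o(m)$ has rank at least $3m-o(m)$.

\begin{remark}
The closest earlier criterion for rank $3m-o(m)$ comes from the substitution method, through the notion of compressibility \cite{LM}. A {\it zero block} of size $r$ is a tuple of $r$-dimensional subspaces $U_i\subset V_i^*$ such that $T$ vanishes on $U_1\times\cdots\times U_d$. That criterion requires all zero blocks to have size $o(m)$. This implies both $SR(T)=m-o(m)$ and $\bQ(T)=o(m)$, whereas Theorem \ref{main} places no condition on zero blocks.
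\end{remark}

The next theorem shows that the main terms cannot be improved.

\begin{theorem}\label{sharp}\
\begin{enumerate}
\item Let $3\le d\le g\le m$, with $m-g$ divisible by $d-1$. There is a concise $T\in(\BC^m)^{\ot d}$ with
$$GR(T)=SR(T)=g,\qquad \bQ(T)\le3\sqrt{dg}+7d,\qquad (d-1)\bR(T)\le dm+d(d-2)g.$$
\item Let $2\le g\le m$. There is a concise $1_A$-generic $T\in\BC^m\ot\BC^m\ot\BC^m$ with
$$GR(T)=SR(T)=g,\qquad \bQ(T)\le3\sqrt{3g}+3,\qquad \bR(T)\le 2m+g-3.$$
\end{enumerate}
\end{theorem}

The tensors are constructed in \S\ref{examples}, using the following result, which is proved in \S\ref{secantpf}.

\begin{theorem}\label{secant}
Let $d\ge3$ and $R\ge n\ge1$, and let $T\in(\BC^n)^{\ot d}$ be a sum of $R$ general rank one tensors. Then $GR(T)=n$ and
$$\Big\lfloor\frac{dn-R}{d-1}\Big\rfloor\ \le\ \bQ(T)\ \le\ 1+\max\Big\{\frac{dn-R}{d-1},\ 3\sqrt R+6(d-3)\Big\}.$$
\end{theorem}

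Derksen, Makam and Zuiddam \cite{DMZ} showed that a general tensor in $\BC^n\ot\BC^n\ot\BC^n$ has subrank $\Theta(\sqrt n)$. Such a tensor has rank about $n^2/3$. Theorem \ref{secant} says that the subrank has already collapsed to $O(\sqrt n)$ at rank $3n$. Theorem \ref{main} says that no tensor of full geometric rank, however special, does so at rank $(3-\epsilon)n$.

\begin{corollary}
For $R\ge g\ge1$, the least subrank of a complex tensor of order three with geometric rank $g$ and rank at most $R$ is
$$\Theta\big(\max\{3g-R,\ \sqrt g\}\big),$$
where the implied constants are absolute.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives $\bQ(T)\ge(3g-R)/8$. Chen and Ye \cite{CY} proved that $GR(T)=O(\bQ(T)^2)$ for all tensors of order three. For the upper bound, apply Theorem \ref{secant} with $n=g$ to a sum of $\min\{R,3g\}$ general rank one tensors.
\end{proof}

\section{Remarks on the varieties of tensors of bounded geometric rank}

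The varieties $\cGR_{s,m}$ were studied for small $s$ in \cite{GL,Geng}. We need their size for all $s$.

\begin{theorem}\label{codim}
For $1\le k\le m$,
$$\tfrac14km^2\ \le\ \codim\cGR_{m-k,m}\ \le\ km^2.$$
\end{theorem}

\begin{proof}
The upper bound holds because $\cGR_{m-k,m}$ contains $\BC^{m-k}\ot\BC^m\ot\BC^m$.

The variety is defined over $\BQ$. So it contains a tensor $T$ whose entries generate a field of transcendence degree $\dim\cGR_{m-k,m}$ over $\BQ$. We show that this transcendence degree is at most $m^3-km^2/4$.

View $T$ as a list of bilinear forms $M_1,\dots,M_m$ on $A^*\times B^*$. Their common zero set has an irreducible component $X$ of dimension at least $m+k$. Let $p_1,p_2$ be the dimensions of its projections to $A^*$ and $B^*$.

{\it Case $\min\{p_1,p_2\}\le m/2$.} Say $p_1\le m/2$. For $\alpha$ general in the projection of $X$, the kernel of the matrix $T(\alpha)$ has dimension at least $m+k-p_1\ge m/2+1$. In particular $p_1\ge k$, so there are $k$ linearly independent such $\alpha$. For fixed independent $\alpha_1,\dots,\alpha_k$, these conditions on the kernels have codimension at least $k(m/2+1)^2$. Letting the points $[\alpha_i]$ vary, we find that $T$ lies on a variety defined over $\BQ$ of codimension at least
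$$k(m/2+1)^2-k(m-1)\ge km^2/4.$$

{\it Case $p_1,p_2>m/2$.} Put $s=\lceil m/2\rceil$. The cotangent space of $X$ at a general point is $W_1+W_2$, where $W_i$ consists of the differentials of linear functions on the $i$-th factor. We have $\dim W_i=p_i\ge s$ and $\dim(W_1+W_2)\ge m+1\ge2s$. So there are $s$-dimensional subspaces of $W_1$ and $W_2$ that meet only in zero. This gives linear functions $x_1,\dots,x_s$ on $A^*$ and $y_1,\dots,y_s$ on $B^*$ that are algebraically independent on $X$. The products $x_iy_j$ are then linearly independent on $X$. Hence the bilinear forms vanishing on $X$ have codimension at least $m^2/4$.

Let $X_0=A^*\times B^*$, and let $X_j$ be an irreducible component of $X_{j-1}\cap\{M_j=0\}$ that contains $X$. Then $X_j$ is defined over the algebraic closure $L_j$ of the field generated by the entries of $M_1,\dots,M_j$. Since $\dim X_m\ge m+k$, there are at least $k$ indices $j$ with $X_j=X_{j-1}$. For such $j$, the form $M_j$ lies in the space of bilinear forms vanishing on $X_{j-1}$. This space is defined over $L_{j-1}$ and has codimension at least $m^2/4$. So $L_j$ has transcendence degree at most $3m^2/4$ over $L_{j-1}$. For the other $j$ it has transcendence degree at most $m^2$. Summing over $j$ finishes the proof.
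\end{proof}

\begin{corollary}\label{codimd}
For $1\le k\le r$, the tensors $t\in(\BC^r)^{\ot d}$ with $GR(t)\le r-k$ form a variety of codimension at least $\frac14kr^2-(d-3)r$.
\end{corollary}

\begin{proof}
Write $w=(w_4,\dots,w_d)$. The variety $\{(\alpha,\beta,w)\mid t(\alpha,\beta,\cdot,w)=0\}$ has a component of codimension at most $r-k<r$. At a general point of this component every $w_i$ is nonzero, and the fiber over $w$ has codimension at most $r-k$. Thus $t(\cdot,\cdot,\cdot,w)\in\cGR_{r-k,r}$. For fixed nonzero $w_i$, contraction with $w$ is surjective, so this condition on $t$ has codimension at least $kr^2/4$. The points $[w_i]$ depend on at most $(d-3)r$ parameters.
\end{proof}

\section{Examples}\label{examples}

\subsection{Tensors attaining the bounds}

\begin{observation}\label{lip}
$\bQ(S\oplus D)\le\bQ(S)+SR(D)$ for all tensors $S,D$ of the same order.
\end{observation}

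\begin{proof}
The tensor $S$ is obtained from $S\oplus D$ by $SR(D)$ successive reductions modulo a line. So it suffices to show that such a reduction lowers the subrank by at most one. Fix a restriction to $\unit q$. If the line maps to zero, the restriction factors through the reduction. Otherwise its image is spanned by a vector with some nonzero coordinate, say the $\ell$-th. Reducing $\unit q$ modulo this vector, and modulo $e_\ell$ in another factor, leaves a copy of $\unit{(q-1)}$.
\end{proof}

Let $S_n\in(\BC^n)^{\ot d}$ be a sum of $dn$ general rank one tensors, and let $S_0=0$. By Theorem \ref{secant} and \eqref{chain}, the tensor $S_n$ is concise, $GR(S_n)=SR(S_n)=n$, and $\bQ(S_n)\le3\sqrt{dn}+6(d-3)+1$. The next two examples prove Theorem \ref{sharp}.

\begin{example}
Put $n=g-d$ and $x=1+\frac{m-g}{d-1}$. Let $D_i$ be the tensor whose $i$-th factor is one dimensional and which is a unit tensor of size $x$ in the other factors. It has rank $x$, and $GR(D_i)=SR(D_i)=1$. Set
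$$T=S_n\oplus D_1\oplus\cdots\oplus D_d.$$
This tensor is concise, with factors of dimension $n+(d-1)x+1=m$. We have $GR(T)=n+d=g$ and $SR(T)\le g$. Moreover
$$(d-1)\bR(T)\le d(d-1)(n+x)=d(m-1)+d(d-2)n\le dm+d(d-2)g.$$
Observation \ref{lip} gives $\bQ(T)\le\bQ(S_n)+d\le3\sqrt{dg}+7d$.
\end{example}

\begin{example}
Let $d=3$ and $\ell=m-g+2$. Recall from \cite{GL} the tensor
$$T_{utriv,\ell}=a_1\ot\sum_{j=1}^\ell b_j\ot c_j+\sum_{j=2}^\ell a_j\ot b_1\ot c_j.$$
It is concise and $1_A$-generic, its geometric rank and slice rank equal two, and its rank is at most $2\ell-1$. Hence $T=S_{g-2}\oplus T_{utriv,\ell}$ is concise and $1_A$-generic, with $GR(T)=SR(T)=g$ and
$$\bR(T)\le3(g-2)+2\ell-1=2m+g-3.$$
Observation \ref{lip} gives $\bQ(T)\le3\sqrt{3g}+3$.
\end{example}

\subsection{Limits of the inequalities}

The unit tensor shows that the error terms in Theorems \ref{main} and \ref{onegen} must be at least linear in $\bQ(T)$. We do not know their best coefficients. The tensor $T_{utriv,2}$ has rank three and subrank one, so the best coefficient in Theorem \ref{onegen} lies between $3$ and $10$.

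The last two inequalities of Corollary \ref{three} fail for border rank, because $T_{utriv,m}$ has border rank $m$ \cite{GL} and subrank at most two.

\begin{question}
Is the border rank of every tensor $T$ of order three at least $3\,GR(T)-O(\bQ(T))$?
\end{question}

\section{Proofs of main theorems}

We attach a submodular function to a decomposition of $T$. The key step is Proposition \ref{core}. It says that if the subrank is small, then $T$ vanishes modulo the spans of some set of terms, and these spans have total dimension barely exceeding the number of terms. Theorems \ref{main} and \ref{onegen} follow by applying it a bounded number of times.

\subsection{Decompositions and matroids}

We need two theorems on matroids. Let $r_1,\dots,r_d$ be the rank functions of matroids on a finite set $E$.
\begin{itemize}
\item {\it Matroid partition} \cite{EF}. If $|X|\le\sum_ir_i(X)$ for all $X\subset E$, then $E$ is a disjoint union of sets $I_i$, with $I_i$ independent in the $i$-th matroid.
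\item {\it Matroid intersection} \cite{Ed}. The largest size of a set independent in each of the first two matroids is $\min_{X\subset E}\big(r_1(X)+r_2(E\setminus X)\big)$.
\end{itemize}

A {\it decomposition} of $T$ is an expression $T=\sum_{e\in E}v^1_e\ot\cdots\ot v^d_e$ with $E$ finite. It need not be minimal, and zero vectors are allowed. For $X\subset E$ set
$$T_X=\sum_{e\in X}v_e^1\ot\cdots\ot v_e^d,\qquad V_{i,X}=\langle v^i_e\mid e\in X\rangle,$$
$$\sigma(X)=\sum_{i=1}^d\dim V_{i,X},\qquad f(X)=\sigma(X)-|X|,\qquad h(X)=\min_{X'\supset X}f(X').$$

The function $f$ is submodular: $f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y)$. Applying this to minimizers shows that $h$ is submodular, and $h$ is clearly non-decreasing. It also shows that the sets $X'\supset X$ with $f(X')=h(X)$ are closed under union. The largest of them is
$$\cl(X)=\{e\in E\mid h(X\cup\{e\})=h(X)\}.$$
Since $h$ is non-decreasing and submodular, $\cl$ is a closure operator. Call $F$ a {\it flat} if $\cl(F)=F$. Equivalently, $f(X)>f(F)$ for all $X\supsetneq F$. In particular $h(F)=f(F)$ for a flat.

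The passage from $f$ to $h$ is standard for polymatroids \cite{Ed}, and is the one used in Hrushovski's predimension construction \cite{Hr}.

The {\it reduction of $T$ modulo $Z\subset E$} is its reduction modulo all the spaces $V_{i,Z}$. It inherits a decomposition indexed by $E\setminus Z$, whose function $f$ is
\begin{equation}\label{quot}
X\mapsto f(X\cup Z)-f(Z).
\end{equation}
Its flats are therefore the sets $F\setminus Z$, for flats $F\supset Z$.

\subsection{Two forms of the substitution method}

The substitution method (see \cite{AFT}) removes a term of a decomposition by sending one of its vectors to zero. We use it as follows.

\begin{lemma}\label{isolate}
If $f(X)=h(X)$, then $T_X$ is a restriction of $T$.
\end{lemma}

\begin{proof}
For $Y\subset E\setminus X$, the inequality $f(X\cup Y)\ge f(X)$ reads
$$|Y|\le\sum_i\dim\big(V_{i,X\cup Y}/V_{i,X}\big).$$
By matroid partition, $E\setminus X=I_1\sqcup\cdots\sqcup I_d$, where the vectors $v^i_e$ with $e\in I_i$ are independent modulo $V_{i,X}$. Choose projections $V_i\to V_{i,X}$ that annihilate these vectors. Their tensor product sends $T$ to $T_X$.
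\end{proof}

\begin{lemma}\label{base}
Every decomposition satisfies $\sigma(E)\le(d-1)|E|+\bQ(T)$. If $d=3$, it also satisfies $\dim A_E+\rho_A(T)\le|E|+\bQ(T)$.
\end{lemma}

\begin{proof}
Let $I\subset E$ be such that the vectors $(v^i_e)_{e\in I}$ are independent for each $i\ge2$. Reduce modulo $V_{1,E\setminus I}$. Only the terms in $I$ survive, and their first vectors span a space of dimension at least $\dim V_{1,E}-|E\setminus I|$. Choose $J\subset I$ indexing a basis of this space, and reduce modulo $V_{2,I\setminus J}$. What remains is a unit tensor of size $|J|$. Hence
$$\dim V_{1,E}+|I|\le|E|+\bQ(T).$$
For the first claim, choose for each $i\ge 2$ a subset of $E$ indexing a basis of $V_{i,E}$, and let $I$ be their intersection. Then $|I|\ge\sum_{i\ge2}\dim V_{i,E}-(d-2)|E|$.

For the second, matroid intersection provides $I$ and $X$ with $|I|=\dim B_X+\dim C_{E\setminus X}$. This is at least $\rho_A(T)$, because $T\in A\ot B_X\ot C+A\ot B\ot C_{E\setminus X}$.
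\end{proof}

\subsection{Decompositions of tensors with small subrank}

\begin{proposition}\label{core}
For every decomposition of $T$ there is a set $Z\subset E$ such that $T$ reduces to zero modulo $Z$ and
$$\sigma(Z)\le|Z|+\binom d2\bQ(T).$$
\end{proposition}

\begin{proof}
For flats $Z\subsetneq F$, let $T^{F/Z}$ be the reduction modulo $Z$ of the sum of those terms $e$ for which $\cl(Z\cup\{e\})=F$. The reduction of $T$ modulo $Z$ is the sum of the $T^{F/Z}$ over all such $F$. Say $F$ is {\it live over $Z$} if $T^{F/Z}\ne0$. Its {\it level} is $f(F)-f(Z)$, which is at least one.

We construct flats $Z_k$ for $k=d-1,\dots,0$ such that
$$f(Z_k)\le\bQ(T)\sum_{l=k+1}^{d-1}l,\qquad\text{and every flat live over $Z_k$ has level at most $k$.}$$
No flat is then live over $Z_0$, so $Z=Z_0$ proves the proposition.

Take $Z_{d-1}=\cl(\emptyset)$. Then $f(Z_{d-1})\le f(\emptyset)=0$. The bound on levels holds because adding one element to a set increases $f$ by at most $d-1$.

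Suppose $Z_k$ is given, with $k\ge1$. Pass to the reduction modulo $Z_k$, which does not increase the subrank. By \eqref{quot} we may assume $Z_k=\emptyset$, and we must find $Z_{k-1}$ with $f(Z_{k-1})\le k\bQ(T)$. Now $f$ is positive on nonempty sets and $h(\emptyset)=0$. Write $T^F=T^{F/\emptyset}$.

Choose a maximal, possibly empty, family $F_1,\dots,F_t$ of live flats of level $k$ with
$$h(F_1\cup\cdots\cup F_t)=kt.$$

{\it Claim: $t\le\bQ(T)$.} For each $s$, let $G_s\subset F_s$ be a live flat that is minimal under inclusion. The tensor $T_{G_s}$ is the sum of the $T^F$ over nonempty flats $F\subset G_s$. So $T_{G_s}=T^{G_s}\ne0$.

Put $G=\bigcup_sG_s$. If $X\supset G_s$, then $h(X\cup F_s)-h(X)\le h(F_s)-h(G_s)$, since $h$ is submodular and non-decreasing. Adding the $F_s$ to $G$ one at a time gives $kt-h(G)\le\sum_s(k-f(G_s))$. Thus
$$f(G)\ge h(G)\ge\sum_sf(G_s).$$
On the other hand, $f$ is submodular and positive on nonempty sets. So $f(G)\le\sum_sf(G_s)$, with strict inequality unless the $G_s$ are pairwise disjoint. We conclude that they are disjoint, that $f(G)=h(G)$, and that $\sigma(G)=\sum_s\sigma(G_s)$.

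The last equality says that $V_{i,G}=\bigoplus_sV_{i,G_s}$ for every $i$. So $T_G$ is a direct sum of $t$ nonzero tensors, and it has subrank at least $t$. By Lemma \ref{isolate} it is a restriction of $T$. This proves the claim.

Let $Z_{k-1}=\cl(F_1\cup\cdots\cup F_t)$, so that $f(Z_{k-1})=kt\le k\bQ(T)$. Every flat $F$ that is live over $\emptyset$ satisfies
\begin{equation}\label{drop}
h(Z_{k-1}\cup F)-h(Z_{k-1})\le k-1.
\end{equation}
Indeed, the left side is at most $h(F)\le k$. If it were equal to $k$, we could add $F$ to the family.

Finally, $\cl(Z_{k-1}\cup\{e\})$ depends only on $\cl(\{e\})$. So for a flat $F'\supsetneq Z_{k-1}$, the tensor $T^{F'/Z_{k-1}}$ is the reduction of the sum of those $T^F$ with $\cl(Z_{k-1}\cup F)=F'$. If it is nonzero, one of these $F$ is live over $\emptyset$. Then $F'$ has level at most $k-1$ by \eqref{drop}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainpf}

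Set $\gamma_j=1+\frac{d-1}2\sum_{l=1}^j(d+l)$. We show by induction on $j$, for $0\le j\le d(d-2)$, that every decomposition of every tensor of order $d$ satisfies
\begin{equation}\label{ind}
\sigma(E)+j\,SR(T)\le(d-1)|E|+\gamma_j\,\bQ(T).
\end{equation}
The case $j=0$ is Lemma \ref{base}.

Assume \eqref{ind} for some $j<d(d-2)$. Take $Z$ as in Proposition \ref{core} and put $Y=E\setminus Z$. After permuting the factors, we may assume $\dim V_{1,Z}\le\sigma(Z)/d$. Let $T'$ be the reduction of $T$ modulo $V_{1,Z}$ {\it only}. It inherits a decomposition indexed by $Y$. Write $\sigma'$ for the sum of the dimensions of the $d$ spans of this decomposition.

For $i\ge2$ let $K_i=V_{i,Y}\cap V_{i,Z}$, and put $\kappa=\sum_{i\ge2}\dim K_i$. We have
\begin{equation}\label{facts}
\sigma(E)=\sigma(Z)+\sigma'-\kappa,\qquad SR(T)\le\dim V_{1,Z}+SR(T'),\qquad SR(T')\le\kappa.
\end{equation}
The first is the formula for the dimension of a sum of subspaces, and the second is immediate from the definition. For the third, note that $T'$ lies in $(V_1/V_{1,Z})\ot V_{2,Y}\ot\cdots\ot V_{d,Y}$ and reduces to zero modulo $V_{2,Z},\dots,V_{d,Z}$. The maps $V_{i,Y}/K_i\to V_i/V_{i,Z}$ are injective, so $T'$ already reduces to zero modulo the $K_i$.

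Now use \eqref{facts}, then \eqref{ind} for $T'$ together with $\bQ(T')\le\bQ(T)$:
\begin{align*}
\sigma(E)+(j+1)SR(T)
&\le\sigma(Z)+(j+1)\dim V_{1,Z}+\sigma'+j\,SR(T')\\
&\le\frac{d+j+1}{d}\Big(|Z|+\binom d2\bQ(T)\Big)+(d-1)|Y|+\gamma_j\bQ(T)\\
&\le(d-1)|E|+\gamma_{j+1}\bQ(T).
\end{align*}
The last line uses $d+j+1\le d(d-1)$. This completes the induction.

Apply \eqref{ind} with $j=d(d-2)$ to a decomposition with $|E|=\bR(T)$. Since $\sigma(E)\ge\sum_i\ml_i(T)$ and $\gamma_{d(d-2)}=c_d$, the first assertion follows. The second follows from $\ml_i(T)\ge SR(T)$. \qed

\subsection{Proof of Theorem \ref{onegen}}\label{onegenpf}

Fix a decomposition with $|E|=\bR(T)$. We apply Proposition \ref{core} three times, and after each application we reduce in the factor $B$ only. That is, choose $Z_1$ for $T$. Then choose $Z_2\subset E\setminus Z_1$ for the reduction of $T$ modulo $B_{Z_1}$. Then choose $Z_3\subset E\setminus(Z_1\cup Z_2)$ for the reduction modulo $B_{Z_1\cup Z_2}$.

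Write $Z=Z_1\cup Z_2\cup Z_3$, $A_l=A_{Z_l}$ and $C_l=C_{Z_l}$. Adding the three inequalities gives
\begin{equation}\label{rounds}
\dim B_Z+\sum_{l=1}^3(\dim A_l+\dim C_l)\le|Z|+9\,\bQ(T).
\end{equation}

Let $T'$ be the reduction of $T$ modulo $B_Z$, viewed as a space of bilinear forms on $A^*\times C^*$. Call a pair of subspaces $(A',C')$ a {\it cover} if these forms vanish on $A'^\perp\times C'^\perp$. By the choice of $Z_l$, each $(A_l,C_l)$ is a cover. If $(A',C')$ and $(A'',C'')$ are covers, then bilinearity shows that
$$(A'\cap A'',\,C'+C'')\qquad\text{and}\qquad(A'+A'',\,C'\cap C'')$$
are covers too. In particular,
$$\big((A_1\cap A_2)+A_3,\ (C_1+C_2)\cap C_3\big)\qquad\text{and}\qquad(A_1+A_2,\ C_1\cap C_2)$$
are covers. Combining these two and using the modular law, we obtain the cover
$$P=(A_1\cap A_2)+\big((A_1+A_2)\cap A_3\big),\qquad P'=(C_1\cap C_2)+\big((C_1+C_2)\cap C_3\big).$$
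We have
$$\dim P\le\dim(A_1\cap A_2)+\dim\big((A_1+A_2)\cap A_3\big)=\sum_l\dim A_l-\dim A_Z,$$
and similarly for $P'$. Since $SR(T)\le\dim B_Z+\dim P+\dim P'$, inequality \eqref{rounds} yields
\begin{equation}\label{partZ}
SR(T)+\dim A_Z+\dim C_Z\le|Z|+9\,\bQ(T).
\end{equation}

Next let $T''$ be the reduction of $T$ modulo $C_Z$. It inherits a decomposition indexed by $Y=E\setminus Z$. We have $\dim A_Y\ge\ml_A(T)-\dim A_Z$ and $\rho_A(T'')\ge\rho_A(T)-\dim C_Z$. So Lemma \ref{base} applied to $T''$ gives
\begin{equation}\label{partY}
\ml_A(T)+\rho_A(T)-\dim A_Z-\dim C_Z\le|Y|+\bQ(T).
\end{equation}
The theorem is the sum of \eqref{partZ} and \eqref{partY}. \qed

\subsection{Proof of Theorem \ref{secant}}\label{secantpf}

Since $R\ge n$, a general sum of $R$ rank one tensors specializes to $\unit n$. Hence $GR(T)=n$ by semicontinuity.

{\it Lower bound.} Let $q=\lfloor\frac{dn-R}{d-1}\rfloor$, which we may assume is positive. Note that $q\le n\le R$. The vectors are general, so $f(X)=d\min\{|X|,n\}-|X|$. Let $J$ be a set of $q$ terms. For $X\supset J$, either $f(X)=(d-1)|X|$ or $f(X)\ge dn-R$. In both cases $f(X)\ge(d-1)q=f(J)$. By Lemma \ref{isolate}, $T$ restricts to $T_J\cong\unit q$.

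{\it Upper bound.} As in \cite{DMZ} we count parameters, but here the count takes place in the space of decompositions. Let $r$ be an integer with $2\sqrt R+4(d-3)\le r\le n$, and consider
$$\Phi=\Big\{(v^i_e)\in(\BC^r)^{dR}\ \Big|\ \sum_{e=1}^Rv^1_e\ot\cdots\ot v^d_e=0\Big\}.$$
We claim that $\codim\Phi\ge Rr$.

Fix the vectors $v^i_e$ with $i<d$. The fiber of $\Phi$ over them is the kernel of a linear map in the $v^d_e$. The transpose of this map sends a tensor $t\in(\BC^{r*})^{\ot d}$ to $\big(t(v^1_e,\dots,v^{d-1}_e,\cdot)\big)_e$, and it has the same rank. Stratifying by this rank shows that $\Phi$ has the same codimension as
$$\Psi=\big\{(t,(v^i_e)_{i<d})\ \big|\ t(v^1_e,\dots,v^{d-1}_e,\cdot)=0\text{ for all }e\big\}.$$
This is the argument used in \cite{KMZ} for the symmetry of geometric rank.

The fiber of $\Psi$ over $t$ has codimension $R\cdot GR(t)$. By Corollary \ref{codimd} and the choice of $r$, for $k\ge1$ the locus $GR(t)=r-k$ has codimension at least
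$$\tfrac14k\,r\big(r-4(d-3)\big)\ge kR.$$
So for each $k\ge0$, the part of $\Psi$ over this locus has codimension at least $kR+R(r-k)=Rr$. This proves the claim.

For fixed $r$-dimensional subspaces $U_i\subset\BC^{n*}$, the decompositions with $R$ terms whose sum vanishes on $U_1\times\cdots\times U_d$ have codimension $\codim\Phi$. The $U_i$ depend on $dr(n-r)$ parameters. So if the general $T$ has a zero block of size $r$, then $Rr\le dr(n-r)$. Thus every zero block of $T$, of size $r\ge1$, satisfies
\begin{equation}\label{blocks}
dr\le dn-R\qquad\text{or}\qquad r<2\sqrt R+4(d-3).
\end{equation}

Let $q=\bQ(T)$. We may assume $q\ge2$. Cover $\{1,\dots,q\}$ by $d$ sets of size $\lceil q/d\rceil$. Their complements index a zero block of $\unit q$ of size $r=q-\lceil q/d\rceil\ge1$, and this pulls back to a zero block of $T$ of the same size. Since $dr\ge(d-1)(q-1)$, we have $q\le1+\frac{dr}{d-1}$. The upper bound now follows from \eqref{blocks} and $\frac d{d-1}\le\frac32$. \qed

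\end{document}
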